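\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bordered Toeplitz determinants by row and column operations]{Asymptotics of bordered Toeplitz determinants by row and column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basor, Ehrhardt, Gharakhloo, Its and Li extended the strong Szeg\H{o} limit theorem to Toeplitz determinants with one column replaced. We give a short proof of their theorem, including its exponential error term, from row and column operations and Hadamard's inequality. No Toeplitz matrix is inverted, and the strong Szeg\H{o} theorem is not assumed: its constant is computed by choosing a particular border. The same estimate covers $C^1$ symbols with $L^2$ borders, and it leads to the two-term asymptotics of the next-to-diagonal Ising correlations.
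\end{abstract}

\maketitle

\section{Introduction}

Szeg\H{o}'s strong limit theorem \cite{Sz} was prompted by the two-dimensional Ising model, whose correlations along a row or a diagonal are Toeplitz determinants. Its history and its many proofs are surveyed in \cite{DIK}. One step away from the diagonal, the correlation is a determinant that is Toeplitz except in its last column \cite{YP}. Basor, Ehrhardt, Gharakhloo, Its and Li \cite{BEGIL} found the asymptotics of such determinants. The purpose of this paper is to prove their theorem from first principles, working only with finite matrices.

Write $f_n$ or $[f]_n$ for the $n$-th Fourier coefficient of a function $f$ on the unit circle $\T$. For $\phi,\psi\in L^1(\T)$, the Toeplitz determinant is $D_N[\phi]=\det(\phi_{j-i})_{i,j=0}^{N-1}$, and the \emph{bordered Toeplitz determinant} is
\begin{equation}\label{btd}
D^B_N[\phi;\psi]=\det\begin{pmatrix}
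\phi_0&\cdots&\phi_{N-2}&\psi_{N-1}\\
\phi_{-1}&\cdots&\phi_{N-3}&\psi_{N-2}\\
\vdots&&\vdots&\vdots\\
\phi_{1-N}&\cdots&\phi_{-1}&\psi_0
\end{pmatrix},\qquad N\ge2 .
\end{equation}

We call $\phi$ \emph{admissible} if $\phi=e^V$, where $V:\T\to\C$ is continuous and $\sum n^2|V_n|^2<\infty$. By Parseval's identity, every $C^1$ function without zeros and with winding number zero is admissible. Such a function is of \emph{Szeg\H{o} type} if it also continues analytically to a neighborhood of $\T$. An admissible symbol has the Wiener--Hopf factorization $\phi=\phi_-\phi_+$, where
\[
\phi_+(z)=\exp\sum_{n\ge0}V_nz^n,\qquad \phi_-(z)=\exp\sum_{n\ge1}V_{-n}z^{-n}.
\]
The asymptotics of \eqref{btd} involve three constants:
\begin{equation}\label{GEF}
G[\phi]=e^{V_0},\qquad E[\phi]=\exp\sum_{n\ge1}nV_nV_{-n},\qquad
F[\phi;\psi]=\frac{[\phi_-^{-1}\psi]_0}{[\phi_+]_0}.
\end{equation}
The value of $F$ does not change if a constant is moved from one factor to the other.

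The main theorem of \cite{BEGIL} has a general form and an explicit form.

\begin{theorem}[{\cite[Theorem 1.2]{BEGIL}}]\label{general}
If $\phi$ is of Szeg\H{o} type and $\psi$ is analytic near $\T$, then for some $\mathfrak c>0$,
\begin{equation}\label{main}
D_N^B[\phi;\psi]=G[\phi]^NE[\phi]\bigl(F[\phi;\psi]+O(e^{-\mathfrak cN})\bigr),\qquad N\to\infty .
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{BEGIL}}]\label{explicit}
Let $\phi$ be of Szeg\H{o} type and let $\psi=q_1\phi+q_2$, where
\[
q_1=a_0+a_1z+\frac{b_0}{z}+\sum_{j=1}^m\frac{b_jz}{z-c_j},\qquad
q_2=\hat a_0+\hat a_1z+\frac{\hat b_0}{z}+\sum_{j=1}^m\frac{\hat b_j}{z-c_j}
\]
have complex parameters with $|c_j|\ne0,1$. Then \eqref{main} holds, and $F[\phi;\psi]$ equals
\begin{equation}\label{Fexplicit}
a_0+b_0V_1+\frac1{G[\phi]}\Biggl(\,\sum_{|c_j|<1}b_j\phi_+(c_j)+\hat a_0-\hat a_1V_{-1}-\sum_{|c_j|>1}\frac{\hat b_j}{c_j\phi_-(c_j)}\Biggr).
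\end{equation}
\end{theorem}

We obtain both from one inequality. It measures the error by the Fourier tails
\[
\de_n=\Bigl(\sum_{l>n}\bigl|[\phi_-^{-1}]_{-l}\bigr|^2\Bigr)^{1/2},\qquad
\ep_n=\Bigl(\sum_{l>n}\bigl|[\phi_+^{-1}]_{l}\bigr|^2\Bigr)^{1/2},\qquad n\ge0 .
\]

\begin{theorem}\label{estimate}
For each admissible $\phi$ there is a constant $C$ such that, for all $\psi\in L^2(\T)$ and $N\ge2$,
\begin{equation}\label{ineq}
\left|\frac{D_N^B[\phi;\psi]}{G[\phi]^N}-E[\phi]F[\phi;\psi]\right|
\le C\|\psi\|_2\Bigl(\de_{N-1}+\sum_{j\ge N-1}\de_j\ep_j\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
We shall see that $\de_n$ and $\ep_n$ are always $O(1/n)$, so the right-hand side is $O(1/N)$. This contains \cite[Remark 1.3]{BEGIL}, which gives the error $o(1)$ for $\phi\in C^{1+\epsilon}$ and $\psi\in L^2$. The case $\psi=\phi$ is the strong Szeg\H{o} theorem for admissible symbols.
\end{remark}

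For the application, consider the square lattice Ising model with couplings $J_h,J_v>0$ at temperature $T$. Let $S_h,C_h$ be the hyperbolic sine and cosine of $2J_h/k_BT$, define $S_v,C_v$ likewise, and put $k=S_hS_v$. Low temperature means $k>1$. The formula of Au-Yang and Perk \cite{YP}, in the notation of \cite{BEGIL}, states that $\langle\sigma_{0,0}\sigma_{N-1,N}\rangle=D_N^B[\widehat\phi;\widehat\psi]$ with
\begin{equation}\label{isingsymbols}
\widehat\phi(z)=\sqrt{\frac{1-k^{-1}z^{-1}}{1-k^{-1}z}},\qquad
\widehat\psi(z)=\frac{C_vz\widehat\phi(z)+C_h}{S_vz+S_h}.
\end{equation}
Because \eqref{ineq} is uniform in $\psi$, a short further argument gives the second term of this correlation as well as its limit.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{BEGIL}}]\label{ising}
For $k>1$, as $N\to\infty$,
\[
\frac{\langle\sigma_{0,0}\sigma_{N-1,N}\rangle}{(1-k^{-2})^{1/4}}
=1+\Bigl(\frac1{C_v^2}+\frac1{k^2-1}\Bigr)\frac{N^{-2}k^{-2N}}{2\pi(1-k^{-2})}\bigl(1+O(N^{-1})\bigr).
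\]
\end{theorem}

There are two proofs of the main theorem in \cite{BEGIL}, and both take the strong Szeg\H{o} theorem as an input. One applies steepest descent to the Riemann--Hilbert problem for bi-orthogonal polynomials; Gharakhloo \cite{Gh} extended it to several borders. The other finds $F$ from Cramer's rule and the strong convergence of inverses of Toeplitz matrices, as Tracy and Widom \cite{TW} had done with Schur complements for Toeplitz minors (see also \cite{BD,Ly}). For the exponential error it needs the Fredholm determinant identity of \cite{GC,BO} and an exact formula for those inverses. Among recent papers, Petrov \cite{Pe} extends that identity to tilted Toeplitz minors, and Klich and Rajagopal \cite{KR} treat pure Toeplitz determinants by decoupling the two corners of the matrix. Both work with trace class operators.

The proof below needs none of these tools. It has three steps.
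\begin{enumerate}
\item Row and column operations turn the Toeplitz part of \eqref{btd} into $I+K$, where $|K_{ij}|\le\|\phi\|_\infty\de_i\ep_j$.
\item The last row is then negligible apart from its corner entry, which is nearly $F$. Hadamard's inequality makes this precise, and also shows that $D_N/G^N$ converges.
\item The border $\psi=1/(1-cz)$ produces the Toeplitz determinant of $(1-cz)\phi$. So the second step tells us how the limit responds to a linear factor, and this determines the limit.
\end{enumerate}

Each step has a classical source. Multiplication by triangular Wiener--Hopf factors comes from the operator proofs of Widom \cite{Wi} and of Basor and Helton \cite{BH}. Hadamard's inequality is the traditional way to bound sections of an infinite determinant. The identity in the third step is a standard formula for orthogonal polynomials \cite[\S11.1]{SzB}, and approximation by reciprocals of polynomials goes back to Bernstein and Szeg\H{o}. What we add is their combination: the entrywise bound on $K$ replaces all control of inverse matrices, and the resulting estimate for the border evaluates Szeg\H{o}'s constant.

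\subsection{Outline}
Section \ref{sec:proof} contains the complete proof of Theorems \ref{general}--\ref{estimate}. Section \ref{sec:higher}, which is not needed for them, extracts the next term and proves Theorem \ref{ising}.

\section{Asymptotics of bordered Toeplitz determinants: finite matrix approach}\label{sec:proof}

Dividing $\phi$ and $\psi$ by $G[\phi]$ divides $D_N^B$ by $G[\phi]^N$ and leaves $E$ and $F$ unchanged. So in proving Theorem \ref{estimate} we assume $G[\phi]=1$. Put
\[
u=\phi_-^{-1},\quad w=\phi_+^{-1},\qquad
u^{(i)}=\sum_{l=0}^iu_{-l}z^{-l},\quad w^{(j)}=\sum_{l=0}^jw_lz^l .
\]
Then $u_0=w_0=1$ and $F[\phi;\psi]=\sum_{l\ge0}u_{-l}\psi_l$.

Since $\sum|V_n|<\infty$, the function $w$ is continuous and zero-free on the closed unit disc. Its derivative $-w\sum_{n\ge1}nV_nz^{n-1}$ lies in $H^2$, so $\sum l^2|w_l|^2<\infty$. The same applies to $u(1/z)$. Hence $w^{(j)}\to w$ uniformly on the disc, and $\de_n,\ep_n=O(1/n)$. In particular the sequences $\de$ and $\ep$ are square summable.

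We write $\|\cdot\|$ for the Euclidean norm of a vector or sequence. The \emph{frequencies} of a function $f$ are the integers $n$ with $f_n\ne0$.

\subsection{Row and column operations}
For $i,j\ge0$ and $n\ge1$ define
\[
K_{ij}=\bigl[(u-u^{(i)})\,\phi\,(w-w^{(j)})\bigr]_{j-i},\qquad A_n=I+(K_{ij})_{i,j=0}^{n-1}.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{Kbound}
|K_{ij}|\le\|\phi\|_\infty\,\de_i\,\ep_j .
\end{equation}

\begin{lemma}\label{reduce}
Let $y=(K_{n0},\dots,K_{n,n-1})$. Then
\[
D_n[\phi]=\det A_n,\qquad D^B_{n+1}[\phi;\psi]=\det\begin{pmatrix}A_n&x\\ y&t\end{pmatrix},
\]
where the column $x$ and the number $t$ satisfy
\[
\|x\|\le\|u\|_\infty\|\psi\|_2,\qquad |t-F[\phi;\psi]|\le\de_n\|\psi\|_2 .
\]
\end{lemma}

\begin{proof}
Multiply the matrix $(\phi_{j-i})$ on the left by $(u_{j-i})$ and on the right by $(w_{j-i})$. Both factors are triangular with unit diagonal, so the determinant is unchanged. The $(i,j)$ entry of the product is
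\[
\sum_{l=0}^i\sum_{m=0}^ju_{-l}\,\phi_{j-i+l-m}\,w_m=\bigl[u^{(i)}\phi\,w^{(j)}\bigr]_{j-i}.
\]
Since $u\phi=\phi_+$ and $\phi w=\phi_-$,
\[
u^{(i)}\phi\,w^{(j)}=1-(u-u^{(i)})\phi_--\phi_+(w-w^{(j)})+(u-u^{(i)})\,\phi\,(w-w^{(j)}).
\]
The second term has frequencies below $-i$, and the third has frequencies above $j$. Neither contributes at the frequency $j-i$, so the product is $A_n$.

For the bordered matrix of size $n+1$, perform the same row operations, and perform the column operations on the first $n$ columns only. Those columns become $A_n$ with the row $y$ below it. The last column has entries
\[
\sum_{l=0}^iu_{-l}\psi_{n-i+l}=\Bigl[u\sum_{m=0}^n\psi_mz^m\Bigr]_{n-i},\qquad 0\le i\le n,
\]
so Bessel's inequality bounds $x$. The corner entry is $t=\sum_{l=0}^nu_{-l}\psi_l$, and Cauchy--Schwarz bounds the omitted tail of $F$.
\end{proof}

\subsection{Removing the last row and column}
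Put
\[
s=\|\phi\|_\infty\|\de\|\,\|\ep\|,\qquad M=e^{(1+s)^2/2}.
\]

\begin{lemma}\label{hadamard}
We have $|D_n[\phi]|\le M$. For every column $x$, row $y$ and number $t$,
\[
\left|\det\begin{pmatrix}A_n&x\\ y&t\end{pmatrix}-t\,D_n[\phi]\right|\le M\|x\|\,\|y\| .
\]
\end{lemma}

\begin{proof}
The difference is the same determinant with $t$ replaced by $0$. It is linear in $x$ and in $y$, so we may take $\|x\|=\|y\|=1$. The last row then has length $1$, and row $i<n$ has squared length at most
\[
1+2|K_{ii}|+\sum_j|K_{ij}|^2+|x_i|^2 .
\]
By \eqref{Kbound}, $\sum_i|K_{ii}|\le s$ and $\sum_{i,j}|K_{ij}|^2\le s^2$. As $1+a\le e^a$, the product of the squared lengths is at most $e^{2s+s^2+1}=M^2$. By Hadamard's inequality, the modulus of a determinant is at most the product of the lengths of its rows. The same bound applies to the rows of $A_n$.
\end{proof}

Apply this to the matrix of Lemma \ref{reduce}, in which $\|y\|\le\|\phi\|_\infty\|\ep\|\,\de_n$. With $C$ depending only on $\phi$, we get
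\begin{equation}\label{border}
\bigl|D^B_{n+1}[\phi;\psi]-F[\phi;\psi]\,D_n[\phi]\bigr|\le C\de_n\|\psi\|_2 .
\end{equation}
Next apply it to $A_{n+1}$, which has the same $y$, with $t=1+K_{nn}$ and $\|x\|\le\|\phi\|_\infty\|\de\|\,\ep_n$. This gives
\[
|D_{n+1}[\phi]-D_n[\phi]|\le M(1+s)\|\phi\|_\infty\de_n\ep_n .
\]
Therefore $L[\phi]=\lim_nD_n[\phi]$ exists, and
\begin{equation}\label{cauchy}
|D_n[\phi]-L[\phi]|\le M(1+s)\|\phi\|_\infty\sum_{j\ge n}\de_j\ep_j .
\end{equation}

\subsection{The border $1/(1-cz)$ and Szeg\H{o}'s constant}
Only the value of the limit remains. A reader willing to quote the strong Szeg\H{o} theorem can skip the next proof.

\begin{lemma}\label{constant}
$L[\phi]=E[\phi]$.
\end{lemma}

\begin{proof}
Let $|c|<1$ and $\psi=1/(1-cz)$. For $N=n+1$, the last column of \eqref{btd} is $(c^n,\dots,c,1)^T$. Working from the top, subtract from each row $c$ times the next one. The last column becomes $(0,\dots,0,1)^T$, and the upper left block has entries $\phi_{j-i}-c\phi_{j-i-1}$. Thus
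\[
D^B_{n+1}[\phi;\psi]=D_n[(1-cz)\phi].
\]
The symbol $(1-cz)\phi$ is admissible with $G=1$, and $F[\phi;\psi]=\sum_lu_{-l}c^l=u(1/c)$. So \eqref{border} gives $L[(1-cz)\phi]=u(1/c)L[\phi]$. On the other hand,
\[
E[(1-cz)\phi]=\exp\sum_{l\ge1}(lV_l-c^l)V_{-l}=u(1/c)E[\phi].
\]
Hence the ratio $L/E$ is unchanged when an admissible symbol with $G=1$ is multiplied by $1-cz$.

For large $m$, the polynomial $w^{(m)}$ has no zeros in the closed disc, so it is a product of such factors. Multiplying the admissible symbol $\phi^{(m)}=\phi_-/w^{(m)}$ by these factors, one at a time, leads to $\phi_-$. The Toeplitz matrices of $\phi_-$ are triangular with unit diagonal, so $L[\phi_-]=1=E[\phi_-]$. It follows that $L[\phi^{(m)}]=E[\phi^{(m)}]$.

Passing from $\phi$ to $\phi^{(m)}$ preserves each $\de_j$ and does not increase any $\ep_j$. Also $\phi^{(m)}\to\phi$ uniformly. So \eqref{cauchy} yields
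\begin{equation}\label{uniform}
\bigl|D_n[\phi^{(m)}]-E[\phi^{(m)}]\bigr|\le C\sum_{j\ge n}\de_j\ep_j
\end{equation}
for large $m$, with $C$ independent of $m$ and $n$. Finally, $\phi^{(m)}=e^{V+h_m}$, where $h_m=\log(w/w^{(m)})$ is analytic in the disc and tends to $0$ uniformly. By Cauchy--Schwarz and admissibility,
\[
E[\phi^{(m)}]=E[\phi]\exp\sum_{l\ge1}lV_{-l}[h_m]_l\longrightarrow E[\phi].
\]
Let $m\to\infty$ in \eqref{uniform}, and then $n\to\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{general}--\ref{estimate}}
Since $|F[\phi;\psi]|\le\|u\|_2\|\psi\|_2$, Theorem \ref{estimate} follows from \eqref{border}, \eqref{cauchy} and Lemma \ref{constant}, with $n=N-1$. We now drop the normalization $G[\phi]=1$.

If $\phi$ is of Szeg\H{o} type, then $V$ is analytic near $\T$, and so are $\phi_\pm^{-1}$. Hence $\de_n$ and $\ep_n$ decay exponentially. As $E[\phi]\ne0$, Theorem \ref{general} follows.

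The border in Theorem \ref{explicit} is analytic near $\T$, so we only have to evaluate
\[
G[\phi]\,F[\phi;\psi]=[q_1\phi_+]_0+[q_2u]_0 .
\]
We have $\phi_+=G[\phi](1+V_1z+\cdots)$ and $u=1-V_{-1}z^{-1}+\cdots$. The first three terms of $q_1$ and of $q_2$ therefore contribute $G[\phi](a_0+b_0V_1)$ and $\hat a_0-\hat a_1V_{-1}$. Expanding $1/(z-c)$ in a geometric series on $\T$ gives
\[
\Bigl[\frac{z\phi_+}{z-c}\Bigr]_0=\begin{cases}\phi_+(c),&|c|<1,\\0,&|c|>1,\end{cases}
\qquad
\Bigl[\frac{u}{z-c}\Bigr]_0=\begin{cases}0,&|c|<1,\\-u(c)/c,&|c|>1.\end{cases}
\]
Adding these contributions proves \eqref{Fexplicit}.\qed

\begin{remark}
The explicit rate of \cite[Corollary 3.7]{BEGIL} also follows, by a dilation that is used there for another purpose. Suppose that $V$ is analytic in $a<|z|<b$ and $\psi$ in $a'<|z|<b'$, both annuli containing $\T$. For $1\le\rho<\min(b,b')$, replace the symbols by $\phi(\rho z)$ and $\psi(\rho z)$. This multiplies the $(i,j)$ entry of \eqref{btd} by $\rho^{j-i}$ and changes none of $D_N^B,G,E,F$. The new $\de_n$ is $O(\kappa^n)$ for every $\kappa>a/\rho$. So the error in \eqref{main} is $O(\kappa^N)$ for every $\kappa>a/\min(b,b')$.
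\end{remark}

\section{Higher order asymptotics and the Ising model}\label{sec:higher}

\subsection{The second term}
The following counterpart of \cite[Corollary 3.6]{BEGIL} is a consequence of Theorem \ref{estimate}.

\begin{proposition}\label{second}
Let $\phi$ be admissible with $G[\phi]=1$. Let $\psi=\phi f+\chi$, where $f\in L^2$ has only nonnegative frequencies and $\chi\in L^2$ only negative ones. If $\de_n$, $\ep_n$ and $[\phi_-f]_n$ are $O(r^n)$ as $n\to+\infty$, with $0<r<1$, then
\[
D_N^B[\phi;\psi]=f_0D_N[\phi]-E[\phi]\sum_{m\ge N}\Bigl[\frac{\phi_+}{\phi_-}\Bigr]_{-m}[\phi_-f]_m+O(r^{3N}).
\]
\end{proposition}

\begin{proof}
Expansion along the last column gives a trigonometric polynomial $p$, with frequencies in $[1-N,0]$, such that $D_N^B[\phi;\eta]=[p\eta]_0$ for every border $\eta$. Since \eqref{ineq} holds for all borders in $L^2$, we have $\|p-E[\phi]u\|_2=O(r^N)$.

For $1\le j<N$, the border $z^j\phi$ repeats a column of \eqref{btd}, so $[p\phi]_{-j}=0$. Thus $p\phi=g+h$, where $g$ has frequencies $\ge0$, $h$ has frequencies $\le-N$, and $g_0=D_N[\phi]$. The function $ug+uh=p\phi_+$ has no frequencies $\le-N$, while $uh$ has no others. Hence $uh=-\sum_{m\ge N}[ug]_{-m}z^{-m}$. As $[p\chi]_0=0$,
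\[
D_N^B[\phi;\psi]=[gf]_0+[uh\,\phi_-f]_0=f_0D_N[\phi]-\sum_{m\ge N}[ug]_{-m}[\phi_-f]_m .
\]
Now $g-E[\phi]\phi_+$ is the part of $(p-E[\phi]u)\phi$ with nonnegative frequencies, so its $L^2$ norm is $O(r^N)$. By Cauchy--Schwarz, $[ug]_{-m}=E[\phi][u\phi_+]_{-m}+O(\de_{m-1}r^N)$. Substituting this proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{ising}}
Here we use Darboux's theorem in the following form \cite[Chapter VI]{FS}. Let $\zeta$ be analytic in a neighborhood of $\{1\le|z|\le k\}$ slit along $[k,\infty)$. Suppose that near $k$ it equals $(1-z/k)^\omega\xi(z)+\xi_0(z)$, where $\omega=\pm\frac12$ and $\xi,\xi_0$ are analytic at $k$. Then
\begin{equation}\label{darboux}
\zeta_m=k^{-m}m^{-\omega-1}\Bigl(\frac{\xi(k)}{\Gamma(-\omega)}+O(m^{-1})\Bigr),\qquad m\to+\infty .
\end{equation}

For $\phi=\widehat\phi$ we have $\phi_+=(1-z/k)^{-1/2}$, $\phi_-=(1-1/(kz))^{1/2}$ and $V_{\pm n}=\pm k^{-n}/(2n)$ for $n\ge1$. So $G[\phi]=1$ and $E[\phi]=(1-k^{-2})^{1/4}$. We apply Proposition \ref{second} to the two borders
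\[
\widehat\psi=\phi\,\frac{C_vz+S_hw}{S_vz+S_h}+\frac{C_h-S_h\phi_-}{S_vz+S_h}
\qquad\text{and}\qquad 1=\phi\,w+(1-\phi_-).
\]
At $z=-S_h/S_v$ we have $w=C_v/S_v$ and $\phi_-=C_h/S_h$, so both fractions have removable singularities there. Thus both decompositions have the form $\phi f+\chi$, with $f$ analytic off $[k,\infty)$ and $f(0)=1$, and with $\chi$ analytic off $[0,1/k]$ and zero at infinity.

In each case \eqref{darboux} applies to $\phi_-f$ with $\omega=\frac12$ and $\xi(k)=\gamma\phi_-(k)$. Here $\gamma=S_h/(S_vk+S_h)=C_v^{-2}$ for the border $\widehat\psi$, and $\gamma=1$ for the border $1$. It also applies to $\phi_+/\phi_-$, which is invariant under $z\mapsto1/z$, with $\omega=-\frac12$ and $\xi=1/\phi_-$. Since $\Gamma(\frac12)\Gamma(-\frac12)=-2\pi$,
\[
\Bigl[\frac{\phi_+}{\phi_-}\Bigr]_{-m}[\phi_-f]_m=-\frac{\gamma}{2\pi}\,m^{-2}k^{-2m}\bigl(1+O(m^{-1})\bigr).
\]
In a sum of these terms over $m\ge N$, replacing $m^{-2}$ by $N^{-2}$ causes a relative error $O(N^{-1})$, because $|m^{-2}-N^{-2}|\le2(m-N)N^{-3}$. Choose $k^{-1}<r<k^{-2/3}$, so that $r^{3N}$ is negligible, and note that $D_N^B[\phi;1]=D_{N-1}[\phi]$. With
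\[
\tau_N=\frac{E[\phi]\,N^{-2}k^{-2N}}{2\pi(1-k^{-2})},
\]
Proposition \ref{second} gives
\begin{align*}
D_N^B[\phi;\widehat\psi]-D_N[\phi]&=C_v^{-2}\tau_N\bigl(1+O(N^{-1})\bigr),\\
D_{N-1}[\phi]-D_N[\phi]&=\tau_N\bigl(1+O(N^{-1})\bigr).
\end{align*}
Summing the second relation over all indices greater than $N$, we find
\[
D_N[\phi]-E[\phi]=\frac{\tau_N}{k^2-1}\bigl(1+O(N^{-1})\bigr).
\]
Adding the first relation proves the theorem.\qed

\end{document}
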